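\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\BZ}{\mathbb{Z}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fmod}{\mathsf{mod}}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

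\title[Higher torsion classes and intermediate aisles]{A short proof of the bijection between higher torsion classes and intermediate aisles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Aisle, cluster tilting subcategory, intermediate t-structure, $n$-abelian category, $(n+2)$-angulated category, torsion class}

\subjclass[2020]{16G10, 18E40, 18G80}

\begin{abstract}
An $n$-representation finite algebra gives rise to an $n$-abelian category $\cM$ and an $(n+2)$-angulated category $\cC$. J\o rgensen proved that torsion classes in $\cM$ correspond bijectively to intermediate aisles in $\cC$. His proof first characterises both kinds of torsion classes by closure properties, and then compares these properties in the derived category.

\medskip
\noindent
We give a short direct proof. In both categories, whether a sequence is a torsion sequence depends only on its first morphism, which must induce a surjection on $\Hom$ and an injection on $\Ext^n$. The bijection follows by reading this condition one degree at a time.

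\medskip
\noindent
The two characterisations by closure properties are no longer needed, but we show that they too follow from the same condition, by one common argument.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

Higher homological algebra is the study of Iyama's $n$-cluster tilting subcategories, see \cite{I}. Their intrinsic structure is described by the $n$-abelian categories of Jasso \cite{Ja} and the $(n+2)$-angulated categories of Geiss, Keller, and Oppermann \cite{GKO}.

J\o rgensen \cite{Jo} defined torsion classes in both settings and related them by a bijection. The aim of this paper is to give a short proof of that bijection. We fix an integer $n \geqslant 1$ and begin with the definitions.

\begin{Definition}[{J\o rgensen \cite[defs.\ 0.1 and 0.7]{Jo}}]
\label{def:torsion}
Given a subcategory $\cX$ of an additive category, call a complex $y^1 \to \cdots \to y^n$ {\em $\cX$-exact} if
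\[
  0 \to \Hom(a,y^1) \to \cdots \to \Hom(a,y^n) \to 0
\]
is exact for all $a \in \cX$.

A {\em torsion class} in an $n$-abelian category $\cM$ is a subcategory $\cU$ such that every $m \in \cM$ sits in an $n$-exact sequence
\begin{equation}
\label{equ:sequence}
  0 \to u \xrightarrow{\theta} m \to v^1 \to \cdots \to v^n \to 0
\end{equation}
with $u \in \cU$ and $v^1 \to \cdots \to v^n$ a $\cU$-exact complex.

A {\em torsion class} in an $(n+2)$-angulated category $\cC$ is a subcategory $\cX$, closed under sums and summands, such that every $c \in \cC$ sits in an $(n+2)$-angle
\begin{equation}
\label{equ:angle}
  x \xrightarrow{\xi} c \to y^1 \to \cdots \to y^n \to \Sigma^n x
\end{equation}
with $x \in \cX$ and $y^1 \to \cdots \to y^n$ an $\cX$-exact complex. It is an {\em aisle} if also $\Sigma^n\cX \subseteq \cX$.
\hfill $\Box$
\end{Definition}

Let $\Lambda$ be a finite dimensional algebra of global dimension at most $n$ with an $n$-cluster tilting module $M$. Then $\cM = \add(M)$ is $n$-abelian, and the objects $\Sigma^{in}M$ of the derived category additively generate an $(n+2)$-angulated category $\cC$. Write $\cC^{\leqslant \ell}$ for the objects of $\cC$ with no cohomology in degrees above $\ell$; details are in Setup \ref{set:blanket}.

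\begin{Theorem}[{=Theorem \ref{thm:bijection}; \cite[thm.\ 7.5]{Jo}}]
\label{thm:A}
The rule $\cU \mapsto \add(\cU \cup \cC^{\leqslant -n})$ is a bijection from the torsion classes in $\cM$ to the aisles $\cX$ in $\cC$ which satisfy $\cC^{\leqslant -n} \subseteq \cX \subseteq \cC^{\leqslant 0}$.
\end{Theorem}

For $n=1$ this is an instance of the classic correspondence of \cite[prop.\ I.2.1]{HRS} and \cite[thm.\ I.3.1]{BR}.

The proof in \cite{Jo} translates each side of the bijection into a closure property and then shows that the two properties match. It uses an $(n+2)$-angulated Wakamatsu Lemma, minimal $(n+2)$-angles, two conditions called Properties $(E)$ and $(F)$, and four applications of the octahedral axiom. Our proof uses none of these, and it needs no existence results for approximations. Apart from standard facts on derived categories, it quotes only the structure of $\cM$ and $\cC$, which is already needed to state the theorem.

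The idea is to discard all of \eqref{equ:sequence} and \eqref{equ:angle} except the first morphism. The complex in \eqref{equ:angle} is $\cX$-exact precisely when
\[
  \Hom(a,\xi) \mbox{ is surjective and } \Hom(a,\Sigma^n\xi) \mbox{ is injective for all } a \in \cX.
\]
The same condition governs \eqref{equ:sequence}, except that $\theta$ must also be monic. This is exactly the extra condition imposed by the test objects $a \in \Sigma^n\cM$, and the remaining test objects in $\cC^{\leqslant -n}$ impose nothing. That explains the bijection.

The criterion also gives the two characterisations which were the stepping stones in \cite{Jo}. The closure properties are recalled in Definition \ref{def:closure}.

\begin{Theorem}[{=Theorem \ref{thm:closure}; \cite[thms.\ 5.5 and 6.1]{Jo}}]
\label{thm:B}
Among subcategories closed under sums and summands, the torsion classes in $\cM$ are those with Property $(E)$, and the torsion classes in $\cC$ are those which are left closed under $n$-extensions.
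\end{Theorem}

Our criterion has close precedents. It is obtained by continuing the exact sequence behind \cite[lem.\ 1.7(ii)]{Jo} by one term. If $n \geqslant 2$ and $\theta$ is a monomorphism in $\cM$, then for $a \in \cM$ the injectivity condition is equivalent to $\Ext^{n-1}_\Lambda(a,\Coker\theta) = 0$. This vanishing occurs in \cite[lem.\ 5.3]{Jo}, and in the comparison of higher and classic torsion classes in \cite[thm.\ 1.1]{AJST} and \cite[sec.\ 3]{AHJKPT2}. The criterion is also in the spirit of Keller and Vossieck's description of aisles by right adjoints, see \cite[sec.\ 1]{KV}. A different characterisation of torsion classes in $\cM$, by $n$-extensions and $n$-quotients, is given in \cite[thm.\ 1.1]{AHJKPT1}. None of these results is assumed below. Our contribution is to apply one criterion to both categories at once; we know of no earlier proof of Theorem \ref{thm:A} which avoids Theorem \ref{thm:B}.

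Section \ref{sec:background} records the structure of $\cM$ and $\cC$. Section \ref{sec:morphisms} proves the criterion, and Section \ref{sec:bijection} deduces Theorem \ref{thm:A}. The rest is not needed for the bijection: Section \ref{sec:closure} proves Theorem \ref{thm:B}, and Section \ref{sec:example} works out an example.

Subcategories are full and closed under isomorphisms. Sums are finite and include the empty sum. Precover, cover, and preenvelope mean right approximation, minimal right approximation, and left approximation. References to \cite{Jo} follow the arXiv numbering, where the introduction is Section 0.

\section{Background}
\label{sec:background}

We work in the setting of \cite{Jo}.

\begin{Setup}
\label{set:blanket}
Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field $k$, with global dimension at most $n$. Let $\cD$ be the bounded derived category of $\fmod\Lambda$, the category of finitely generated left modules. It is a Krull--Schmidt category with finite dimensional $\Hom$ spaces. Its suspension is $\Sigma$, and $\Hom$ means $\Hom_{\cD}$.

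A subcategory $\cN$ of $\fmod\Lambda$ or $\cD$ is {\em $n$-cluster tilting} if it is functorially finite and, for each object $d$ of the ambient category,
\[
  d \in \cN
  \;\Leftrightarrow\; \Hom(d,\Sigma^j\cN) = 0 \mbox{ for } 0<j<n
  \;\Leftrightarrow\; \Hom(\cN,\Sigma^j d) = 0 \mbox{ for } 0<j<n.
\]
We assume that $\cM = \add(M)$ is $n$-cluster tilting in $\fmod\Lambda$ for a module $M$. In particular, $\cM$ contains the projective and the injective modules. Put
\[
  \cC = \add\{\, \Sigma^{in}M \mid i \in \BZ \,\}, \qquad
  \cC^{\leqslant \ell n} = \add\{\, \Sigma^{in}M \mid i \geqslant -\ell \,\}
  \;\mbox{ for } \ell \in \BZ.
\]
Then $\cC$ is $n$-cluster tilting in $\cD$ by \cite[thm.\ 1.21]{I}.
\hfill $\Box$
\end{Setup}

A complex $0 \to m^0 \to \cdots \to m^{n+1} \to 0$ in $\cM$ is {\em $n$-exact} if
\begin{gather*}
  0 \to \Hom(m,m^0) \to \cdots \to \Hom(m,m^{n+1}), \\
  0 \to \Hom(m^{n+1},m) \to \cdots \to \Hom(m^0,m)
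\end{gather*}
are exact for all $m \in \cM$. A morphism $\theta$ in $\cM$ is {\em monic} if $\Hom(m,\theta)$ is injective for all $m \in \cM$.

\begin{Theorem}[{Jasso \cite[def.\ 3.1 and thm.\ 3.16]{Ja}}]
\label{thm:Jasso}
The category $\cM$ is $n$-abelian. In particular, a morphism in $\cM$ is monic if and only if it is the first morphism of an $n$-exact sequence.
\end{Theorem}

\begin{Theorem}[{Geiss, Keller, and Oppermann \cite[thm.\ 1]{GKO}}]
\label{thm:GKO}
The category $\cC$ is $(n+2)$-angulated with $n$-suspension $\Sigma^n$. Its $(n+2)$-angles are the diagrams
\[
  c^0 \xrightarrow{\gamma} c^1 \to \cdots \to c^{n+1} \to \Sigma^n c^0
\]
in $\cC$ obtained by splicing $n$ triangles $z^{i-1} \to c^i \to z^i \to \Sigma z^{i-1}$ of $\cD$, where $1 \leqslant i \leqslant n$, $z^0 = c^0$, and $z^n = c^{n+1}$. Here splicing means that $c^i \to c^{i+1}$ is the composite through $z^i$, and that the last morphism is the composite $z^n \to \Sigma z^{n-1} \to \cdots \to \Sigma^n z^0$.
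\end{Theorem}

We use three basic properties of $(n+2)$-angles, see \cite[def.\ 2.1, rem.\ 2.2(c), and prop.\ 2.5(a)]{GKO}. Every morphism in $\cC$ is the first morphism of an $(n+2)$-angle. The $(n+2)$-angle above can be rotated to one which starts at $c^1$ and ends with $(-1)^n\Sigma^n\gamma$. Finally, for $a \in \cC$, the functors $\Hom(a,-)$ and $\Hom(-,a)$ turn
\[
  \cdots \to \Sigma^{-n}c^{n+1} \to c^0 \to \cdots \to c^{n+1} \to \Sigma^n c^0 \to \Sigma^n c^1 \to \cdots
\]
into long exact sequences.

\begin{Lemma}
\label{lem:basic}
\begin{enumerate}
  \item Each object of $\cC$ is a sum of objects $\Sigma^{in}m$ with $i \in \BZ$ and $m \in \cM$.
  \item $\Hom(\Sigma^{in}\cM,\Sigma^{jn}\cM) = 0$ when $i > j$.
  \item Each $n$-exact sequence $0 \to m^0 \to \cdots \to m^{n+1} \to 0$ in $\cM$ extends to an $(n+2)$-angle $m^0 \to \cdots \to m^{n+1} \to \Sigma^n m^0$ in $\cC$.
\end{enumerate}
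\end{Lemma}

\begin{proof}
Part (i) is the Krull--Schmidt property, and (ii) is the vanishing of negative $\Ext$ groups between modules. In (iii), testing $n$-exactness on $\Lambda$ and on an injective cogenerator shows that the sequence is exact in $\fmod\Lambda$. It is therefore spliced from $n$ short exact sequences. These give triangles in $\cD$, and Theorem \ref{thm:GKO} applies.
\end{proof}

\section{Torsion morphisms}
\label{sec:morphisms}

Setup \ref{set:blanket} is in force from now on. This section restates both halves of Definition \ref{def:torsion} in terms of a single notion.

\begin{Definition}
\label{def:morphism}
Let $\cX \subseteq \cC$ be a subcategory. An {\em $\cX$-torsion morphism} is a morphism $x \xrightarrow{\xi} c$ in $\cC$ with $x \in \cX$ such that, for all $a \in \cX$, the map $\Hom(a,\xi)$ is surjective and the map $\Hom(a,\Sigma^n\xi)$ is injective.
\hfill $\Box$
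\end{Definition}

The definition applies in particular to subcategories of $\cM$.

\begin{Proposition}
\label{pro:criterion}
\begin{enumerate}
  \item A subcategory $\cX \subseteq \cC$ closed under sums and summands is a torsion class in $\cC$ if and only if each $c \in \cC$ is the target of an $\cX$-torsion morphism.
  \item A subcategory $\cU \subseteq \cM$ is a torsion class in $\cM$ if and only if each $m \in \cM$ is the target of a monic $\cU$-torsion morphism. In this case $\cU$ is closed under sums and summands.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\cX \subseteq \cC$ be any subcategory, and consider an $(n+2)$-angle \eqref{equ:angle} with $x \in \cX$. For $a \in \cX$ there is an exact sequence
\begin{multline*}
  \Hom(a,x) \xrightarrow{\xi_*} \Hom(a,c) \xrightarrow{\alpha} \Hom(a,y^1) \to \cdots \\
  \cdots \to \Hom(a,y^n) \xrightarrow{\beta} \Hom(a,\Sigma^n x) \xrightarrow{(\Sigma^n\xi)_*} \Hom(a,\Sigma^n c).
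\end{multline*}
Hence $0 \to \Hom(a,y^1) \to \cdots \to \Hom(a,y^n) \to 0$ is exact if and only if $\alpha = 0$ and $\beta = 0$. (For $n=1$, both conditions say that $\Hom(a,y^1) = 0$.) Moreover, $\alpha = 0$ means that $\xi_*$ is surjective, and $\beta = 0$ means that $(\Sigma^n\xi)_*$ is injective. Thus
\begin{equation}
\label{equ:criterion}
  y^1 \to \cdots \to y^n \mbox{ is $\cX$-exact}
  \;\Leftrightarrow\;
  \xi \mbox{ is an $\cX$-torsion morphism.}
\end{equation}

(i) This follows from \eqref{equ:criterion}, since every morphism starts an $(n+2)$-angle.

(ii) By Lemma \ref{lem:basic}(iii), we can apply \eqref{equ:criterion} with $\cX = \cU$ to any $n$-exact sequence \eqref{equ:sequence} with $u \in \cU$. The morphisms which start such sequences are precisely the monic ones by Theorem \ref{thm:Jasso}, so the equivalence follows.

For the last claim, let $u \xrightarrow{\theta} m$ be a monic $\cU$-torsion morphism with $m \in \add(\cU)$. By additivity $\Hom(m,\theta)$ is surjective, so $\theta$ has a right inverse. Being monic, $\theta$ is invertible, and $m \in \cU$.
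\end{proof}

\section{The bijection between torsion classes and intermediate aisles}
\label{sec:bijection}

We keep Setup \ref{set:blanket} and prove Theorem \ref{thm:A}. For a subcategory $\cU \subseteq \cM$ closed under sums and summands, put $\cX(\cU) = \add(\cU \cup \cC^{\leqslant -n})$. By the Krull--Schmidt property, its objects are the sums $u \oplus c'$ with $u \in \cU$ and $c' \in \cC^{\leqslant -n}$.

\begin{Lemma}
\label{lem:comparison}
Let $\cU \subseteq \cM$ be closed under sums and summands, and let $u \xrightarrow{\theta} m$ be a morphism with $u \in \cU$ and $m \in \cM$. Then $\theta$ is an $\cX(\cU)$-torsion morphism if and only if it is a monic $\cU$-torsion morphism.
\end{Lemma}

\begin{proof}
It suffices to test Definition \ref{def:morphism} on objects $a \in \cU$ and on objects $a = \Sigma^{in}m'$ with $i \geqslant 1$ and $m' \in \cM$. The tests with $a \in \cU$ say that $\theta$ is a $\cU$-torsion morphism.

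Let $a = \Sigma^{in}m'$. By Lemma \ref{lem:basic}(ii), the map $\Hom(a,\theta)$ has target zero, so it is surjective. If $i \geqslant 2$, then $\Hom(a,\Sigma^n\theta)$ has source zero, so it is injective. If $i = 1$, then $\Hom(a,\Sigma^n\theta)$ is isomorphic to $\Hom(m',\theta)$. So these tests together say that $\theta$ is monic.
\end{proof}

\begin{Theorem}
\label{thm:bijection}
There is a bijection
\[
  \{\, \mbox{torsion classes in } \cM \,\}
  \longrightarrow
  \{\, \mbox{aisles } \cX \mbox{ in } \cC \mid \cC^{\leqslant -n} \subseteq \cX \subseteq \cC^{\leqslant 0} \,\}
\]
given by $\cU \mapsto \cX(\cU)$, with inverse $\cX \mapsto \cX \cap \cM$.
\end{Theorem}

\begin{proof}
Each indecomposable object of $\cC^{\leqslant 0}$ lies in exactly one of $\cM$ and $\cC^{\leqslant -n}$. So, among subcategories closed under sums and summands, the two rules are inverse bijections between those contained in $\cM$ and those lying between $\cC^{\leqslant -n}$ and $\cC^{\leqslant 0}$. Torsion classes of both kinds have these closure properties, by Proposition \ref{pro:criterion}(ii) and by definition. Also, $\Sigma^n\cX(\cU) \subseteq \cC^{\leqslant -n} \subseteq \cX(\cU)$.

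It remains to show that a subcategory $\cU \subseteq \cM$ closed under sums and summands is a torsion class if and only if $\cX = \cX(\cU)$ is one. We use Proposition \ref{pro:criterion} on both sides.

``$\Rightarrow$'': A sum of $\cX$-torsion morphisms is an $\cX$-torsion morphism. By Lemma \ref{lem:basic}(i), it is enough to find one with target $c = \Sigma^{in}m$, where $m \in \cM$.
\begin{itemize}
  \item If $i \geqslant 1$, then $c \in \cX$, and the identity of $c$ will do.
  \item If $i \leqslant -1$, then $\Hom(\cX,c) = 0$ by Lemma \ref{lem:basic}(ii), and $0 \to c$ will do.
  \item If $i = 0$, then a monic $\cU$-torsion morphism $u \to m$ will do by Lemma \ref{lem:comparison}.
\end{itemize}

``$\Leftarrow$'': Let $m \in \cM$ and choose an $\cX$-torsion morphism $u \oplus c' \xrightarrow{\xi} m$, where $u \in \cU$ and $c' \in \cC^{\leqslant -n}$. Lemma \ref{lem:basic}(ii) gives $\Hom(c',m) = 0$, so $\xi = (\theta,0)$ for a morphism $u \xrightarrow{\theta} m$. For $a \in \cX$, the map $\Hom(a,\theta)$ has the same image as the surjection $\Hom(a,\xi)$, and $\Hom(a,\Sigma^n\theta)$ is a restriction of the injection $\Hom(a,\Sigma^n\xi)$. So $\theta$ is an $\cX$-torsion morphism. By Lemma \ref{lem:comparison}, it is a monic $\cU$-torsion morphism.
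\end{proof}

\begin{Remark}
The algebra $\Lambda$ does not appear in Sections \ref{sec:morphisms} and \ref{sec:bijection}. The proof applies to any $n$-abelian subcategory $\cM$ of a Krull--Schmidt $(n+2)$-angulated category $\cC$ for which the three statements of Lemma \ref{lem:basic} hold. In particular, $\cM$ need not have finitely many indecomposable objects.
\hfill $\Box$
\end{Remark}

\section{Torsion classes and closure properties}
\label{sec:closure}

We keep Setup \ref{set:blanket} and prove Theorem \ref{thm:B}. The section is independent of Section \ref{sec:bijection}.

\begin{Definition}[{J\o rgensen \cite[def.\ 4.1 and sec.\ 0]{Jo}}]
\label{def:closure}
A subcategory $\cU \subseteq \cM$ has {\em Property $(E)$} if the cone in $\cD$ of every morphism $\Sigma^{-n}u'' \oplus m'' \to u'$, with $u',u'' \in \cU$ and $m'' \in \cM$, has an $\cM$-preenvelope with target in $\cU$.

A subcategory $\cX \subseteq \cC$ is {\em left closed under $n$-extensions} if every morphism $x'' \xrightarrow{\delta} \Sigma^n x'$ with $x',x'' \in \cX$ is the last morphism of an $(n+2)$-angle
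\begin{equation}
\label{equ:extension}
  x' \xrightarrow{\psi} c^1 \to \cdots \to c^n \to x'' \xrightarrow{\delta} \Sigma^n x'
\end{equation}
in which $c^1 \in \cX$.
\hfill $\Box$
\end{Definition}

We now need approximations. Since $\cM$ has finitely many indecomposable objects and $\Lambda$ has finite global dimension, a given object of $\cD$ has non-zero morphisms to or from only finitely many indecomposable objects of $\cC$. So it has a preenvelope and a precover with respect to any subcategory of $\cC$ closed under sums and summands. A precover whose source has the least possible number of indecomposable summands is a cover, by Fitting's Lemma.

The next lemma treats $\cM$ and $\cC$ together. Its first implication adapts a diagram chase from the proof of \cite[thm.\ 5.5]{Jo}. Its last is the usual argument for Wakamatsu's Lemma, as in \cite[prop.\ 2.3]{IY} and \cite[lem.\ 2.1]{Jo}.

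\begin{Lemma}
\label{lem:closure}
Let $\cN$ be $\cM$ or $\cC$, and let $\cX \subseteq \cN$ be closed under sums and summands. Put
\[
  \cW =
  \begin{cases}
    \{\, \Sigma^{-n}x'' \oplus m'' \mid x'' \in \cX,\ m'' \in \cM \,\} & \mbox{if } \cN = \cM, \\
    \Sigma^{-n}\cX & \mbox{if } \cN = \cC.
  \end{cases}
\]
The following are equivalent.
\begin{enumerate}
  \item $\cX$ is a torsion class in $\cN$.
  \item For each triangle $w \xrightarrow{f} x' \xrightarrow{g} e \xrightarrow{h} \Sigma w$ with $w \in \cW$ and $x' \in \cX$, the object $e$ has an $\cN$-preenvelope with target in $\cX$.
  \item For each $w \xrightarrow{f} x'$ with $w \in \cW$ and $x' \in \cX$, there is $x' \xrightarrow{\psi} x^1$ with $x^1 \in \cX$ such that
  \[
    \Hom(x^1,c) \xrightarrow{\psi^*} \Hom(x',c) \xrightarrow{f^*} \Hom(w,c)
  \]
  is exact for all $c \in \cN$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In both cases, Proposition \ref{pro:criterion} says that (i) holds if and only if each $c \in \cN$ has an $\cX$-precover $x \xrightarrow{\xi} c$ with $\Hom(w,\xi)$ injective for all $w \in \cW$.

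(i)$\Rightarrow$(ii): Choose an $\cN$-preenvelope $e \xrightarrow{\varphi} c$, and choose $x \xrightarrow{\xi} c$ as above. The map $\Hom(\Sigma w,\xi)$ is surjective. Indeed, a summand $\Sigma m''$ of $\Sigma w$ occurs only if $c$ is a module, and then has no non-zero morphisms to $c$. The summand $\Sigma^{1-n}x''$ has no non-zero morphisms to $c$ if $n \geqslant 2$, and it lies in $\cX$ if $n = 1$.

Write $\varphi g = \xi\alpha$. Then $\xi\alpha f = 0$, so $\alpha f = 0$, so $\alpha = \beta g$ for some $\beta$. Now $(\varphi - \xi\beta)g = 0$, so $\varphi - \xi\beta$ factors through $h$. By the surjectivity just shown, it equals $\xi\gamma h$ for some $\gamma$. Thus $\varphi$ factors through $\beta + \gamma h \colon e \to x$, which is therefore an $\cN$-preenvelope.

(ii)$\Rightarrow$(iii): Complete $f$ to a triangle, and let $\psi$ be $g$ followed by the preenvelope in (ii).

(iii)$\Rightarrow$(i): Let $x \xrightarrow{\xi} c$ be an $\cX$-cover of $c \in \cN$, and let $w \xrightarrow{f} x$ satisfy $\xi f = 0$, where $w \in \cW$. Choose $x \xrightarrow{\psi} x^1$ as in (iii), noting that $\psi f = 0$. Then $\xi = \gamma\psi$ for some $\gamma$, and $\gamma = \xi\eta$ for some $\eta$ since $x^1 \in \cX$. Hence $\xi = \xi\eta\psi$, so $\eta\psi$ is invertible. As $\eta\psi f = 0$, we get $f = 0$.
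\end{proof}

\begin{Theorem}
\label{thm:closure}
Let $\cU \subseteq \cM$ and $\cX \subseteq \cC$ be closed under sums and summands.
\begin{enumerate}
  \item $\cU$ is a torsion class in $\cM$ if and only if it has Property $(E)$.
  \item $\cX$ is a torsion class in $\cC$ if and only if it is left closed under $n$-extensions.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) For $\cN = \cM$, condition (ii) of Lemma \ref{lem:closure} is Property $(E)$.

(ii) We apply Lemma \ref{lem:closure} with $\cN = \cC$.

``$\Leftarrow$'': Given $\Sigma^{-n}x'' \xrightarrow{f} x'$ with $x',x'' \in \cX$, choose \eqref{equ:extension} with $\delta = \Sigma^n f$ and $c^1 \in \cX$. The long exact sequence for $\Hom(-,c)$ shows that $\psi$ satisfies condition (iii) of the lemma.

``$\Rightarrow$'': Given $\delta$, put $f = (-1)^n\Sigma^{-n}\delta$ and form a triangle
\[
  \Sigma^{-n}x'' \xrightarrow{f} x' \to z^1 \to \Sigma^{1-n}x''.
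\]
By condition (ii) of the lemma, $z^1$ has a $\cC$-preenvelope with target in $\cX$. If $n = 1$, then $\cC = \cD$, so the preenvelope is split monic. Hence $z^1 \in \cX$, and rotating the triangle gives \eqref{equ:extension}.

If $n \geqslant 2$, we follow the construction in \cite[proof of thm.\ 1]{GKO}. For $1 \leqslant i \leqslant n-1$, choose successively triangles $z^i \to c^i \to z^{i+1} \to \Sigma z^i$ whose first morphisms are $\cC$-preenvelopes, with $c^1 \in \cX$. For $c \in \cC$ and $1 \leqslant j \leqslant i$, the sequence
\[
  \Hom(c^i,\Sigma^{j-1}c) \to \Hom(z^i,\Sigma^{j-1}c) \to \Hom(z^{i+1},\Sigma^j c) \to 0
\]
is exact, because $\Hom(c^i,\Sigma^j c) = 0$. Its first map is surjective for $j=1$, so induction on $i$ gives $\Hom(z^{i+1},\Sigma^j c) = 0$ for $1 \leqslant j \leqslant i$. In particular, $c^n := z^n$ lies in $\cC$. By Theorem \ref{thm:GKO}, the $n$ triangles splice to an $(n+2)$-angle
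\[
  \Sigma^{-n}x'' \xrightarrow{f} x' \to c^1 \to \cdots \to c^n \to x'',
\]
and its rotation is \eqref{equ:extension}.
\end{proof}

\section{Example: An algebra with six intermediate aisles}
\label{sec:example}

Let $n = 2$, and let $\Lambda$ be the path algebra of $1 \to 2 \to 3$ modulo the path of length two, as in \cite[exa.\ 6.2]{Jo}. The indecomposable objects of $\cM$ form a $2$-exact sequence
\[
  0 \to m_1 \to m_2 \to m_3 \to m_4 \to 0.
\]
Up to scalars, its three morphisms are the only non-zero non-isomorphisms between the $m_i$, and only the first is monic. The only non-zero group $\Ext^2_\Lambda(m_i,m_j)$ is $\Ext^2_\Lambda(m_4,m_1)$.

Let $\cU = \add\{\, m_i \mid i \in S \,\}$ for $S \subseteq \{1,2,3,4\}$. The $\cU$-cover of $m_j$ is the identity or $0 \to m_j$, both monic $\cU$-torsion morphisms, unless $j-1 \in S$ and $j \notin S$. In that case it is $m_{j-1} \to m_j$. This is monic only for $j = 2$, and then it is a $\cU$-torsion morphism if and only if $4 \notin S$. A monic precover is a cover, so Proposition \ref{pro:criterion}(ii) shows that $\cU$ is a torsion class precisely when $S$ is one of
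\[
  \varnothing, \quad \{1\}, \quad \{4\}, \quad \{3,4\}, \quad \{2,3,4\}, \quad \{1,2,3,4\}.
\]
This agrees with the list in \cite[sec.\ 2]{AHJKPT1}. By Theorem \ref{thm:bijection}, there are exactly six aisles between $\cC^{\leqslant -2}$ and $\cC^{\leqslant 0}$.

\begin{thebibliography}{99}

\bibitem{AJST} J.\ Asadollahi, P.\ J\o rgensen, S.\ Schroll, and H.\ Treffinger, {\it On higher torsion classes}, Nagoya Math.\ J.\ {\bf 248} (2022), 823--848.

\bibitem{AHJKPT1} J.\ August, J.\ Haugland, K.\ M.\ Jacobsen, S.\ Kvamme, Y.\ Palu, and H.\ Treffinger, {\it A characterisation of higher torsion classes}, Forum Math.\ Sigma {\bf 13} (2025), e33.

\bibitem{AHJKPT2} J.\ August, J.\ Haugland, K.\ M.\ Jacobsen, S.\ Kvamme, Y.\ Palu, and H.\ Treffinger, {\it Higher torsion classes, $\tau_d$-tilting theory and silting complexes}, preprint (2026), arXiv:2602.03659.

\bibitem{BR} A.\ Beligiannis and I.\ Reiten, {\it Homological and homotopical aspects of torsion theories}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 188} (2007), no.\ 883.

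\bibitem{GKO} C.\ Geiss, B.\ Keller, and S.\ Oppermann, {\it $n$-angulated categories}, J.\ Reine Angew.\ Math.\ {\bf 675} (2013), 101--120.

\bibitem{HRS} D.\ Happel, I.\ Reiten, and S.\ O.\ Smal\o, {\it Tilting in abelian categories and quasitilted algebras}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 120} (1996), no.\ 575.

\bibitem{I} O.\ Iyama, {\it Cluster tilting for higher Auslander algebras}, Adv.\ Math.\ {\bf 226} (2011), 1--61.

\bibitem{IY} O.\ Iyama and Y.\ Yoshino, {\it Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent.\ Math.\ {\bf 172} (2008), 117--168.

\bibitem{Ja} G.\ Jasso, {\it $n$-abelian and $n$-exact categories}, Math.\ Z.\ {\bf 283} (2016), 703--759.

\bibitem{Jo} P.\ J\o rgensen, {\it Torsion classes and t-structures in higher homological algebra}, Int.\ Math.\ Res.\ Not.\ IMRN (2016), no.\ 13, 3880--3905, arXiv:1412.0214.

\bibitem{KV} B.\ Keller and D.\ Vossieck, {\it Aisles in derived categories}, Bull.\ Soc.\ Math.\ Belg.\ S\'er.\ A {\bf 40} (1988), 239--253.

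\end{thebibliography}

\end{document}
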